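\documentclass{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

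\begin{document}
\subjclass{11L05, 11L07}
\keywords{Kloosterman sums, symplectic group, stationary phase}
\title{Optimal Uniform Bounds for $\Sp(2n)$ Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the symplectic Kloosterman sum $K_n(Q,T;C)$, for every modulus $C$ and uniformly in $Q$, using a matrix analogue of the greatest common divisor of $C$ and $T$. For moduli built from a fixed prime, this determines the order of magnitude of $\max_Q|K_n(Q,T;C)|$ for all $C$ and $T$. For scalar moduli we deduce an explicit bound, with optimal exponents, in terms of the first $\lceil n/2\rceil$ elementary divisors of $T$. As an application, we obtain the optimal rate of equidistribution for coprime symmetric pairs.
\end{abstract}
\maketitle

\section{Introduction}
Kloosterman sums carry the arithmetic content of the Petersson formula, and for Siegel modular forms their arguments and moduli are matrices. In degree two these sums were estimated by Kitaoka \cite{Kit84} and Tóth \cite{Tot13}. Felber \cite{Fel25} recently treated arbitrary degree. The analogous sums over $\GL_n(\ZZ/c\ZZ)$ were studied by Erdélyi, Tóth and Zábrádi \cite{ET24,ETZ24}. The aim of this paper is to find the correct form of the bound in the symplectic case when one argument is arbitrary.

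Let $Q,T$ be half-integral symmetric matrices of size $n$, let $C\in\Mat_n(\ZZ)$ be non-singular, and write $e(M)=e^{2\pi i\tr M}$. The sum in question is
$$K_n(Q,T;C)=\sum_{\sm ABCD\in X(C)}e(AC^{-1}Q+C^{-1}DT).$$
Here $X(C)$ is the set of matrices in $\Sp_{2n}(\ZZ)$ with lower left block $C$, taken modulo the matrices $\sm{I_n}{*}{0}{I_n}$ on both sides. If $c_1\mid\dots\mid c_n$ are the elementary divisors of $C$, the trivial bound is
$$V=V(C)=\prod_{i=1}^nc_i^{n-i+1}.$$
The sum factorizes over primes (see Section \ref{sec:elem}), so it suffices to consider
\begin{equation}\label{eq:C}
C=\diag(c_1,\dots,c_n),\qquad c_i=p^{\sigma_i},\qquad1\leq\sigma_1\leq\dots\leq\sigma_n.
\end{equation}
Let $q_1<q_2<\cdots$ be the distinct values of the $c_i$, with multiplicities $n_1,n_2,\dots$. Let $T^{(i)}$ be the block of $T$ formed by the indices $j$ with $c_j\geq c_i$. For $\sigma_n\geq2$, the main theorem of \cite{Fel25} states that
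\begin{equation}\label{eq:Felber}
K_n(Q,T;C)\ll_n\prod_{i=1}^nc_i^{n-i+1/2}(p^{\mu_i},2T_i')(p^{\nu_i},2T_i')^{1/2},
\end{equation}
where $\sigma_i=2\mu_i+\nu_i$ with $\nu_i\in\{0,1\}$, and $T_i'$ is $T^{(i)}$ or a submatrix of it. For $C=cI_n$ this is at best $c^{n^2/2}$, whatever the rank of $T$, and it saves nothing once $p^{\mu_1}$ divides $2T$. Our first result is the following.

\begin{theorem}\label{thm:explicit}
Let $p$ be any prime, let $C$ be as in \eqref{eq:C}, and let $Q,T$ be half-integral symmetric matrices.
\begin{enumerate}
\item Let $C=cI_n$ and let $t_1\mid\dots\mid t_n$ be the elementary divisors of $2T$, zeros included. Then
$$K_n(Q,T;C)\ll_nc^{n(n+1)/2}\prod_{k=1}^{\lceil n/2\rceil}\left(\frac{(c,t_k)}c\right)^{n/2+1-k}.$$
\item Let $\Theta_i=\diag(c_i/c_1,\dots,c_i/c_i,1,\dots,1)$. Then
$$K_n(Q,T;C)\ll_n\prod_{i=1}^nc_i^{n-i+1/2}(c_i,2\Theta_iT\Theta_i)^{1/2}.$$
\item If $p$ is odd and all $T^{(i)}$ are invertible modulo $p$, then
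$$K_n(Q,T;C)\ll_nV^{1/2}\prod_jq_j^{\lfloor n_j^2/4\rfloor/2}.$$
\end{enumerate}
The same bounds hold with $Q$ and $T$ interchanged.
\end{theorem}

Since $T^{(i)}$ is a block of $\Theta_iT\Theta_i$, part (2) implies \eqref{eq:Felber}. If $2T$ has rank $r$ modulo $p$, part (1) saves $c^{\rho(n,r)/2}$ over the trivial bound, where
$$\rho(n,r)=\sum_{k=1}^r\max\{n+2-2k,0\}=\begin{cases}r(n+1-r)&\text{if }r\leq n/2,\\ \lfloor(n+1)^2/4\rfloor&\text{if }r\geq n/2.\end{cases}$$
For $r\geq n/2$ the exponent $n^2/2$ thus drops to at most $(3n^2+2n)/8$. The exponents in all three parts are best possible by Proposition \ref{pro:sharp}.

The modulus $pI_n$ is included. For odd $p$, a saving of $p^{r/2}$ at this modulus is announced in \cite[Theorem 1.2]{Fel25} and attributed to Márton, Tóth and Zábrádi; see also \cite{TZ26}. We know that result only in the form quoted there, and we do not use it.

Theorem \ref{thm:explicit} follows from a bound that is adapted to each pair $(C,T)$. Put $[C]=C\Mat_n(\ZZ)+\Mat_n(\ZZ)C$. For the lower right block $D$ of an element of $X(C)$, let
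$$\kappa(D,T)=\#\{Z\bmod C\Mat_n(\ZZ)\mid CZ^t\text{ symmetric},\ 2(ZTD^t+DTZ^t)\in[C]\},$$
and let $g(T)=\max_D\kappa(D,T)$. For $n=1$ we have $g(t)=(c,4t)$. We write $T'\mid T$ if $T-PT'P^t\in[C]$ for some $P$ such that $P$ and $C^{-1}PC$ are integral.

\begin{theorem}\label{thm:main}
Let $C$ be as in \eqref{eq:C}. Let $q=p$ if $p$ is odd and $q=64$ if $p=2$.
\begin{enumerate}
\item For all $Q,T$ we have
$$K_n(Q,T;C)\ll_nV^{1/2}\max_{T'\mid T}g(T')^{1/2}.$$
More precisely, if the sum is non-zero, it is $O_n(V^{1/2}\kappa(D,T')^{1/2})$ for some $D$ and some $T'\mid T$ such that $q(T'-T)$ and $q(DTD^t-Q)$ lie in $[C]$.
\item For all $D,T$ there is a matrix $Q$ with $q(DTD^t-Q)\in[C]$ and
$$|K_n(Q,T;C)|\gg_np^{-n(n+1)/2}V^{1/2}\kappa(D,T)^{1/2}.$$
\end{enumerate}
In particular, for every $C$ and $T$,
$$\max_Q|K_n(Q,T;C)|\asymp_{n,p}V^{1/2}g(T)^{1/2}.$$
\end{theorem}

The last assertion holds because $\kappa(D,T')\leq q^{n(n+1)/2}\kappa(D,T)$ in (1). One might hope to take $T'=T$ with a constant independent of $p$. Proposition \ref{pro:false} shows that this is false. We do not determine the exact power of $p$ in the lower bound for every $(C,T)$. Nor do we detect the further cancellation that generic pairs $(Q,T)$ may have at the modulus $pI_n$.

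The proof has three parts. The usual $p$-adic stationary phase method \cite{DF97,ETZ24,Fel25} expands the phase modulo the square root of the modulus. In Section \ref{sec:mid} we instead describe two summands by their midpoint, which makes the difference of the phases exactly linear. Midpoint coordinates on symmetric spaces are familiar from quantization \cite{Bie00,RT02}. By iterating, we reduce the sum without any loss to a sum over a semisimple $\FF_p$-algebra. In Section \ref{sec:block} we split this algebra into blocks. Some blocks give Kloosterman sums of modulus $pI_m$, which we estimate by induction from the Weil bound \cite{Wei48}. On the other blocks the phase can be removed by changing $Q$. In Section \ref{sec:hess} we bound $\kappa$, treat $p=2$ and prove the optimality statements. For $\GL_n$, the counting of stationary points by orbits and by a Sylvester equation appears in \cite{ETZ24}.

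Our application concerns the torus $\TT_n$ of real symmetric matrices modulo $1$ and the set
$$S_C=\left\{(AC^{-1},C^{-1}D)\in\TT_n^2\mid\sm ABCD\in X(C)\right\}.$$
Felber \cite[Section 6]{Fel25} showed that $S_{mC_0}$ equidistributes at the rate $m^{-1/2+\epsilon}$.

\begin{theorem}\label{thm:appl}
Let $C_0\in\Mat_n(\ZZ)$ be non-singular, and let $f$ be a $C^k$ function on $\TT_n^2$ with $k>n(n+3/2)$. Then
$$\frac1{|S_{mC_0}|}\sum_{x\in S_{mC_0}}f(x)=\int_{\TT_n^2}f+O_{C_0,k,\epsilon}\left(\|f\|_{C^k}\,m^{-n/2+\epsilon}\right).$$
For $C_0=I_n$, the exponent $n/2$ cannot be increased.
\end{theorem}

\subsection{Notations}
We write $N=n(n+1)/2$, $K=K_n$ and $M[U]=U^tMU$. The symmetric matrices of size $n$ form the set $\cX_n$. A matrix inside a greatest common divisor stands for all its entries. We view $\QQ_p/\ZZ_p$ as a subgroup of $\QQ/\ZZ$, and use $[C]$ also for its $p$-adic closure. Over a non-archimedean field, $\|M\|$ is the largest absolute value of an entry of $M$. The \emph{singular values} $s_1\geq s_2\geq\cdots$ of $M$ are the absolute values of its elementary divisors, so $s_1\cdots s_k$ is the largest absolute value of a minor of size $k$. Implicit constants depend only on $n$ unless indicated.

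\section{Elementary properties}\label{sec:elem}
We take the following facts from \cite[Section 2]{Fel25}; for $n=2$ see also \cite{Kit84}. For $U,U'\in\GL_n(\ZZ)$,
\begin{equation}\label{eq:sym}
K(Q,T;C)=K(T,Q;C^t)=K(Q[U],T[U'];U^tCU').
\end{equation}
If $F,G$ are in Smith normal form with coprime determinants, then for suitable half-integral $Q_F,Q_G$,
\begin{equation}\label{eq:mult}
K(Q,T;FG)=K(Q_F,T;F)K(Q_G,T;G).
\end{equation}
Diagonal entries of $C$ equal to $1$ can be deleted, along with the corresponding rows and columns of $Q$ and $T$. Until Section \ref{sec:appl} we therefore assume \eqref{eq:C}.

Consider the ring $R=\{M\in\Mat_n(\ZZ_p)\mid C^{-1}MC\text{ integral}\}$ with the involution $M^*=CM^tC^{-1}$. Let $R^+$ be the set of fixed elements, that is, of the $M\in R$ with $CM^t$ symmetric. The subgroup $C\cX_n(\ZZ_p)$ has index $V$ in $R^+$. Put $\bar R=R/C\Mat_n(\ZZ_p)$. Modulo $p$ the elements of $R$ are block upper triangular. So the quotient of $\bar R$ by its Jacobson radical is $\prod_j\Mat_{n_j}(\FF_p)$, on which $*$ is transposition.

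Let $\lambda_T(M)=\tr(C^{-1}MT)$. By \cite[(2.3)]{Fel25},
\begin{equation}\label{eq:K}
K(Q,T;C)=\sum_{D\in R^+\cap R^\times\bmod C\cX_n(\ZZ_p)}e\left(\lambda_T(D)+\lambda_Q(D^{-1})\right).
\end{equation}
Every character of $R^+/C\cX_n(\ZZ_p)$ has the form $e(\lambda_T)$ with $T$ half-integral and symmetric. Moreover,
$$\lambda_T(M^*)=\lambda_T(M),\qquad\lambda_T(P^*MP')=\lambda_{P'TP^t}(M),\qquad\lambda_T(R)\subseteq\ZZ_p\iff T\in[C].$$

We call the symmetric bilinear form $B_D(Z,Z')=\lambda_T(ZD^{-1}Z')$ on $R^+$ the \emph{Hessian}. Let $\beta_1\geq\dots\geq\beta_N$ be the singular values of its Gram matrix. Since $2B_D(Z,DMD)=\lambda_{ZTD^t+DTZ^t}(M)$ for $M\in R^+$, we have
\begin{equation}\label{eq:kappa}
\kappa(D,T)\asymp V\prod_{m=1}^N\max\{1,\beta_m\}^{-1}.
\end{equation}
For odd $p$ this is an equality, and $\kappa(D,T)$ is the order of the kernel of $B_D\bmod\ZZ_p$ on $R^+/C\cX_n(\ZZ_p)$.

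\section{Midpoint argument}\label{sec:mid}
In this section and the next, $p$ is odd. We work with a class of sums that is stable under passing to subrings.

Let $A=A_0\oplus A_1$ be a finite $\ZZ/2\ZZ$-graded ring of $p$-power order, with an involutive anti-automorphism $*$ that preserves the grading. Let $\fr$ be its Jacobson radical. The group $1+\fr$ has odd order, so each of its elements has a unique square root in $1+\fr$, which is a power of that element. Put
$$Y(A)=\{J\in A_1\mid J^*=J,\ J^2=1\},\qquad H(A)=\{h\in A_0\mid hh^*=1\}.$$
The group $H(A)$ acts on $Y(A)$ by conjugation. For $J\in Y(A)$ and an additive subgroup $\mathfrak a\subseteq A$, put
$$F_J=Y(A)\cap(J+\fr),\qquad\ft_J(\mathfrak a)=\{z\in\mathfrak a\cap A_1\mid z^*=z,\ zJ=-Jz\}.$$

\begin{lemma}\label{lem:orbits}\
\begin{enumerate}
\item The map $z\mapsto J_z=J\sqrt{1-z^2}+z$ is a bijection $\ft_J(\fr)\to F_J$.
\item The map $Y(A)\to Y(A/\fr)$ is onto, and the orbits in $Y(A)$ are the preimages of the orbits in $Y(A/\fr)$.
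\item If $|A/\fr|\leq p^d$, there are $O_d(1)$ orbits, and the orbit of $J$ has $\asymp_d|\ft_J(A)|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $z^2$ commutes with $J$, we have $J_z\in F_J$. Conversely, write $M\in F_J$ as $y+z$, where $y$ commutes and $z$ anticommutes with $J$. Then $z\in\ft_J(\fr)$ and $Jy\in1+\fr$. The part of $M^2=1$ that commutes with $J$ reads $(Jy)^2=1-z^2$. Hence $M=J_z$.

(2) If $j=j^*\in A_1$ lifts an element of $Y(A/\fr)$, then $j(j^2)^{-1/2}\in Y(A)$. If $h\in A_0$ lifts an element of $H(A/\fr)$, then $(hh^*)^{-1/2}h\in H(A)$. Finally, for $M\in F_J$, the element $\sqrt{MJ}\in H(A)$ conjugates $J$ to $M$.

(3) By (1) and (2), we may assume that $\fr=0$, and then that $p$ is large. By Bézout's theorem, a system of boundedly many quadratic equations in $d$ variables has $O_d(p^k)$ solutions over $\FF_p$ at which the tangent space has dimension at most $k$. Hence there are $O_d(p^k)$ points $J$ with $|\ft_J(A)|=p^k$.

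Let $\mathfrak h=\{a\in A_0\mid a^*=-a\}$. Then $\mathfrak h=\mathfrak h_J\oplus J\ft_J(A)$, where $\mathfrak h_J$ is the centralizer of $J$. By the same point count, the stabilizer of $J$ has $O_d(|\mathfrak h_J|)$ elements. The Cayley transform $a\mapsto(1+a)(1-a)^{-1}$ gives $|H(A)|\geq(1-d/p)|\mathfrak h|$. So the orbit of $J$ has $\gg_d|\ft_J(A)|$ elements, and both claims follow.
\end{proof}

A \emph{phase} on $A$ is an additive map $\ell:A\to\QQ/\ZZ$ with $\ell(A_0)=0$ and $\ell(a^*)=\ell(a)$. Given $\ell$, put
$$\omega(a,b)=\ell(ab-ba),\qquad A'=\{a\mid\omega(a,\fr)=0\},\qquad A^\circ=\{a\mid\omega(a,A)=0\}.$$
The identity
\begin{equation}\label{eq:cocycle}
\omega(ab,x)=\omega(a,bx)+\omega(b,xa)
\end{equation}
shows that $A^\circ\subseteq A'$ are subrings. They are graded and $*$-stable.

For $J\in Y(A)$, the grading automorphism, the involution $*$ and conjugation by $J$ commute. They split $A$ into eight eigenspaces, two of which are $\ft_J(A)$ and $J\ft_J(A)$. The first two maps change the sign of $\omega$, and $\omega(J,JaJ)=-\omega(J,a)$. So $\omega(J,\cdot)$ vanishes on all eigenspaces except $J\ft_J(A)$, where $\omega(J,Jy)=2\ell(y)$. Thus
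\begin{equation}\label{eq:crit}
J\in A'\iff\ell(\ft_J(\fr))=0,\qquad J\in A^\circ\iff\ell(\ft_J(A))=0.
\end{equation}
If $J\in A'$, conjugation by $J$ preserves $\omega$ on $\fr\times A$. Then the eigenspaces $\ft_J(\fr)$ and $J\ft_J(A)$ pair only with each other. If $J\in A^\circ$, the same holds with $A$ in place of $\fr$.

Our example is $\cA=\cA(C)=\Mat_2(\bar R)$. Its even and odd parts are the diagonal and antidiagonal matrices, and
$$\sm abcd^*=\sm{d^*}{b^*}{c^*}{a^*},\qquad\ell\sm abcd=\lambda_T(b)+\lambda_Q(c).$$
Every phase on $\cA$ comes from a pair $(Q,T)$ in this way. The set $Y(\cA)$ consists of the matrices $J=\sm0D{D^{-1}}0$ with $D$ as in \eqref{eq:K}, so
$$K(Q,T;C)=\sum_{J\in Y(\cA)}e(\ell(J)).$$
The group $\ft_J(\cA)$ consists of the $V$ matrices $z=\sm0Z{-D^{-1}ZD^{-1}}0$ with $Z=Z^*$. By \eqref{eq:crit}, $J\in\cA^\circ$ if and only if $DTD^t-Q\in[C]$. In that case $\omega(z,Jz')=4B_D(Z,Z')$, so
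\begin{equation}\label{eq:tangent}
|\ft_J(\cA^\circ)|=\kappa(D,T).
\end{equation}
Similarly, $J\in\cA'$ implies $p(DTD^t-Q)\in[C]$. Lemma \ref{lem:orbits}(3) applies to every graded $*$-stable subring of $\cA$, with $d=4n^2$.

\begin{lemma}\label{lem:mid}
For every $J\in Y(A)$,
$$\Big|\sum_{M\in F_J}e(\ell(M))\Big|^2=|F_J|\,|F_J\cap A'|.$$
\end{lemma}

\begin{proof}
There are $|F_J|^2$ pairs $(M,z)$ with $M\in F_J$ and $z\in\ft_M(\fr)$. The difference of $M_z$ and $M_{-z}$ is $2z$, and their sum then determines $M$. So $(M,z)\mapsto(M_z,M_{-z})$ is a bijection onto $F_J\times F_J$. The left-hand side therefore equals $\sum_M\sum_ze(2\ell(z))$, and \eqref{eq:crit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) for odd $p$]
Use the phase of $(DTD^t,T)$ and the point $J$ attached to $D$. The index of $\ft_J(\fr)$ in $\ft_J(\cA)$ is at most $p^N$. Hence $|F_J|\geq p^{-N}V$ and
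$$|F_J\cap\cA'|\geq|\ft_J(\fr\cap\cA^\circ)|\geq p^{-N}\kappa(D,T).$$
The set $F_J$ is defined by a congruence modulo the radical on the lower left entry. Detecting it with characters writes the sum over $F_J$ as an average, with weights of modulus $1$, of sums $K(DTD^t+Q_1,T;C)$ with $pQ_1\in[C]$. By Lemma \ref{lem:mid}, one of them is large enough.
\end{proof}

The next lemma passes from $A$ to $A'$. It preserves both the exponential sum and a weighted count of stationary points.

\begin{lemma}\label{lem:step}
Let $w$ be an $H(A)$-invariant function on $Y(A)$, and let $\fs=\fr\cap A'$. For $J\in Y(A')$ put
$$w'(J)=\frac{w(J)}{|\ft_J(\fs)|}\sum_{M\in F_J}e(\ell(M-J)).$$
Then $w'$ is $H(A')$-invariant, $|w'(J)|^2=|w(J)|^2|\ft_J(\fr)|/|\ft_J(\fs)|$, and $(A')^\circ=A^\circ+\fs$. The two sums
$$\sum_{J\in Y(A)}w(J)e(\ell(J)),\qquad\sum_{J\in Y(A^\circ)}|w(J)|^2|\ft_J(A)|$$
do not change when $(A,w)$ is replaced by $(A',w')$.
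\end{lemma}

\begin{proof}
Conjugation by $H(A')$ preserves $\ell$ on $\fr$, so $w'$ is invariant. The set $F_J\cap A'$ consists of the $J_z$ with $z\in\ft_J(\fs)$. Lemma \ref{lem:mid} now gives the formula for $|w'|$ and the claim on the first sum. Since $A'=\fr^\perp$ with respect to $\omega$, we have $(A')^\perp=\fr+A^\circ$. Intersecting with $A'$ gives $(A')^\circ=A^\circ+\fs$.

We compare the second sums on each $F_J$. The set $F_J\cap A'$ lies in one orbit of $H(A')$, and it is either contained in $(A')^\circ$ or disjoint from it. So we may assume that $J\in(A')^\circ$. The contribution of $F_J$ for $(A',w')$ is $|w(J)|^2|\ft_J(\fr)||\ft_J(A')|$. It remains to show that
\begin{equation}\label{eq:lifts}
|F_J\cap A^\circ|=|\ft_J(\fr)|\,|\ft_J(A')|/|\ft_J(A)|.
\end{equation}
By \eqref{eq:cocycle} we have $\fs^2\subseteq A^\circ$. Also $J_z-(J+z)\in\fs^2$ for $z\in\ft_J(\fs)$. Each of the conditions $J_z\in A^\circ$ and $J+z\in A^\circ$ forces $z\in\fs$, so they are equivalent for all $z\in\ft_J(\fr)$. By the eigenspace decomposition, the second condition says that
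$$\omega(z,Jy)=-2\ell(y)\qquad\text{for all }y\in\ft_J(A).$$
The pairing $\omega(z,Jy)$ on $\ft_J(\fr)\times\ft_J(A)$ has right kernel $\ft_J(A')$. So it maps $\ft_J(\fr)$ onto the dual of $\ft_J(A)/\ft_J(A')$. This dual contains $-2\ell$ because $J\in(A')^\circ$. This proves \eqref{eq:lifts}.
\end{proof}

\begin{proposition}\label{pro:reduction}
There are graded $*$-stable subrings $E\subseteq B\subseteq A$ such that the radical $\fR$ of $B$ contains $\fr$ and $B=E+\fR$, a phase $\bar\ell$ on $S=B/\fR$, and an $H(S)$-invariant function $W$ on $Y(S)$, with the following properties.
\begin{enumerate}
\item We have $\sum_{J\in Y(A)}e(\ell(J))=\sum_{J\in Y(S)}W(J)e(\bar\ell(J))$.
\item Let $\ell_1$ be a phase on $A$ that vanishes on $\fR$. Form $A^\circ$ with respect to $\ell+\ell_1$, and $S^\circ$ with respect to $\bar\ell+\ell_1$. Then $A^\circ$ is contained in $E$ and maps onto $S^\circ$, and
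$$\sum_{J\in Y(A^\circ)}|\ft_J(A)|=\sum_{J\in Y(S^\circ)}|W(J)|^2|\ft_J(S)|.$$
\item The value $|W(J)|$ depends only on the orbit of $J$ under $H(S\otimes\FF_{p^2})$.
\item If $u,v\in E$ are idempotents such that $uAu$ and $vAv$ lie in $A_0$, then $uAv\subseteq E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A^{(0)}=A$ and $A^{(i+1)}=(A^{(i)})'$, and let $\fr_i$ be the radical of $A^{(i)}$. The chain stabilizes at a ring $E$. Put $\fR=\sum_i\fr_i$ and $B=E+\fR$. Each $\fr_i$ is a bimodule over all later rings. So the partial sums $\fr_0+\dots+\fr_i$ form a chain of ideals of $B$ with nilpotent quotients. Since $\fr_i\cap A^{(i+1)}\subseteq\fr_{i+1}$, the intersection $E\cap\fR$ is the radical of $E$. Hence $\fR$ is the radical of $B$, and $S$ is the semisimple quotient of $E$. Starting from the constant function $1$, Lemma \ref{lem:step} produces a function $w$ on $Y(E)$.

As $E'=E$, the form $\omega$ descends to $S$. By \eqref{eq:cocycle}, the map $a\mapsto\omega(a,\cdot)$ is a derivation from $S$ to its dual bimodule. A semisimple $\FF_p$-algebra is separable, so this derivation is inner \cite[Chapters 10--11]{Pie82}. That is, $\omega(a,b)=\bar\ell(ab-ba)$ for an additive map $\bar\ell$ on $S$. After projecting onto the odd $*$-invariant part, we may take $\bar\ell$ to be a phase. Then $\ell-\bar\ell$ kills commutators in $E$, so it is constant on orbits. Define
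$$W(J)=w(J)\,|\ft_J(E\cap\fR)|\,e(\ell(J)-\bar\ell(J))$$
using any lift of $J$ to $Y(E)$. This gives (1).

Each step depends only on the restriction of $\ell$ to $\fr_i$. So $\ell+\ell_1$ leads to the same chain and the same $w$, and (2) follows from Lemma \ref{lem:step}.

The number $|W(J)|^2$ is a product of factors $|\ft_J(\mathfrak a)|^{\pm1}$ with $E$-bimodules $\mathfrak a$. Let $\mathcal O$ be the unramified quadratic extension of $\ZZ_p$. Tensoring with $\mathcal O$ squares each factor, so the factors are invariant under $H(E\otimes\mathcal O)$. Lemma \ref{lem:orbits}(2) for $E\otimes\mathcal O$ gives (3).

For (4), suppose that $a\in uAv$ lies in $A^{(i)}$, and let $z\in\fr_i$. Then $az\in\fr_i$ and $u\in A^{(i+1)}$, so $\ell(az)=\ell(uaz)=\ell(azu)$. This vanishes since $azu\in uAu$. Likewise $\ell(za)=\ell(vza)=0$. Hence $a\in A^{(i+1)}$.
\end{proof}

\section{Block decomposition}\label{sec:block}
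\subsection{Prime modulus}
The invertible matrices in $\cX_n(\FF_p)$ form two classes under $X\mapsto gXg^t$, distinguished by the Legendre symbol of the determinant. Let $k_n(Q,T)$ denote the mean of $e((TX+QX^{-1})/p)$ over either class, and let $k_0=1$.

\begin{proposition}\label{pro:prime}
If $T\in\cX_n(\FF_p)$ has rank $r$, then $k_n(Q,T)\ll p^{-\rho(n,r)/2}$ for all $Q$.
\end{proposition}

\begin{proof}
We may assume that $r\geq1$ and that $p$ is large. For $n\leq2$, write $X=g\diag(x_i)g^t$, average over $g\in\GL_n(\FF_p)$, and detect the class with the Legendre symbol. The sums over the $x_i$ are Kloosterman, Salié or Gauss sums. They are $O(p^{1/2})$ unless $T[g_i]=0$ for the column $g_i$. Each column satisfies this with probability $O(1/p)$, independently up to a constant. So $k_n\ll p^{-n/2}$, as required.

Let $n\geq3$ and use induction. Write $X=gX_0g^t$, where, in blocks of sizes $1,n-2,1$,
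\begin{equation}\label{eq:X0}
X_0=\begin{pmatrix}0&0&a\\0&U&y\\a&y^t&z\end{pmatrix}.
\end{equation}
We average over $g$, $a\neq0$, $y$, $z$, and over $U$ in the appropriate class. Denote the blocks of $T[g]$ and $Q[g^{-t}]$ by $T_{ij}$ and $Q_{ij}$. Then $\tr(TX+QX^{-1})$ equals
\begin{multline*}
2aT_{13}+2a^{-1}Q_{13}+\tr(T_{22}U+Q_{22}U^{-1})+(T_{33}-a^{-2}Q_{11})z\\
+a^{-2}Q_{11}U^{-1}[y]+2y^t(T_{23}-a^{-1}U^{-1}Q_{21}).
\end{multline*}
The mean over $z$ forces $Q_{11}=a^2T_{33}$. Fix the hyperplane $\Pi$ spanned by the last $n-1$ columns of $g$, and let $s$ be the rank of $T$ on $\Pi$. We claim that the remaining mean is $O(p^{-\rho(n,s)/2})$.

\emph{Case 1}: $T_{33}\neq0$. At most two values of $a$ contribute. Evaluating the Gauss sum in $y$ leaves $O(p^{-n/2})$ times a mean $k_{n-2}(*,T_{22}-T_{23}T_{32}/T_{33})$, whose second argument has rank $s-1$. We conclude by $n+\rho(n-2,s-1)=\rho(n,s)$.

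\emph{Case 2}: $T_{33}=0$ and $T_{23}\neq0$. This has probability $O(1/p)$. Choose coordinates in $\FF_p^{n-2}$ in which $T_{23}$ is the first basis vector. The mean over $y$ prescribes the first column of $U$, which saves $p^{n-2}$. Deleting the first row and column of $T_{22}$ leaves a matrix of rank $s-2$.

If $u_{11}\neq0$, the mean over the Schur complement of $u_{11}$ is a mean $k_{n-3}$ with this matrix as second argument. If $u_{11}=0$, choose the last $n-3$ coordinates generically. Then $u_{12}\neq0$, and deleting also the second row and column of $T_{22}$ leaves rank $\min\{s-2,n-4\}$. Fixing the second column of $U$ and taking the Schur complement gives a mean $k_{n-4}$. In both situations the mean is $O(p^{-\rho(n-4,s-2)/2})$. We conclude by $2(n-1)+\rho(n-4,s-2)=\rho(n,s)$.

\emph{Case 3}: $T_{33}=0$ and $T_{23}=0$. The last column of $g$ lies in the kernel of $T|_\Pi$, which has probability at most $p^{-s}$. The mean over $y$ forces $Q_{21}=0$ and leaves $k_{n-2}(Q_{22},T_{22})$, with $T_{22}$ of rank $s$. We conclude by $2s+\rho(n-2,s)\geq\rho(n,s)$.

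This proves the claim. Finally, $r-2\leq s\leq r$. The values $s=r-1$ and $s=r-2$ occur with probability $O(p^{r-n})$ and $O(p^{r-n-1})$. The result follows from
\[\rho(n,r)-\rho(n,r-1)\leq2(n-r),\qquad\rho(n,r)-\rho(n,r-2)\leq2(n-r+1).\qedhere\]
\end{proof}

The same exponents occur in the following example, which is valid for every $p$.

\begin{lemma}\label{lem:example}
Let $C=cI_n$ and write $k'=n+1-k$. Let $T=\diag(t_1,\dots,t_n)$, where $t_1\mid\dots\mid t_n$ in $\ZZ_p$ and $t_kt_{k'}$ does not depend on $k$. If $D$ is the antidiagonal permutation matrix, then
$$\kappa(D,T)\geq c^N\prod_{k\leq\lceil n/2\rceil}((c,t_k)/c)^{n+2-2k}.$$
\end{lemma}

\begin{proof}
The entries of $ZTD+DTZ$ are $t_jz_{ij}+t_{i'}z_{i'j'}$. Each is an integral multiple of one of the forms $t_kz_{jk}+t_{j'}z_{j'k'}$ with $k\leq j\leq k'$. For a given $k$ there are $n+2-2k$ such forms, and they are divisible by $t_k$.
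\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1) for odd $p$}
Apply Proposition \ref{pro:reduction} to $\cA$. We denote the four matrix positions in $\cA$ by $\cA_{ij}$, $1\leq i,j\leq2$.

\emph{Step 1: the blocks of $S$.} Multiplication by a homogeneous element maps each position into a position. So $\sum_{i,j}B\cap\cA_{ij}$ is a graded $*$-stable ideal of $B$. Its image $I=\sum I_{ij}$ in $S$ is a direct factor, say $S=I\times S''$. The identity of $I$ is $\bar u+\bar u^*$, where $\bar u$ is the identity of $I_{11}$.

An even idempotent of $B$ whose image lies in $I_{11}$ lies in $\cA_{11}$, since its lower right entry is both idempotent and nilpotent. Taking a suitable power of an even lift, we lift $\bar u$ to an idempotent $u\in E\cap\cA_{11}$. Put $f=u+u^*$. By Proposition \ref{pro:reduction}(4), $f\cA f\subseteq E$. Hence $I$ is the semisimple quotient of $f\cA f$. The semisimple quotient of $\cA$ is $\prod_j\cA(pI_{n_j})$, and there we can diagonalize $u$ by conjugating with matrices $\diag(g,g^{-t})$. We obtain
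$$S\simeq\prod_j\cA(pI_{m_j})\times S''$$
for some $0\leq m_j\leq n_j$. This respects the gradings, the involutions and the matrix positions in $I$.

On the $j$-th factor, $\bar\ell$ is the phase of a pair $(Q_j,T_j)$. We choose bases in which $T_j$ is diagonal, with its $r_j$ non-zero entries first. By Lemma \ref{lem:orbits}(3) and Proposition \ref{pro:prime}, there is an orbit $O=\prod_jO_j\times O''$ in $Y(S)$ such that
\begin{equation}\label{eq:orbitbound}
|K(Q,T;C)|^2\ll|W(O)|^2|O|^2\prod_jp^{-\rho(m_j,r_j)}.
\end{equation}

\emph{Step 2: a phase on $S$ with many stationary points.} If $r_j\leq m_j/2$, let $T_j'=T_j$ and let $D_j$ be as in Lemma \ref{lem:example}. Otherwise, let $T_j'$ be obtained from $T_j$ by replacing the zeros on the diagonal by ones, and let $D_j=(T_j')^{-1}\diag(1,-1,1,\dots)$. In both cases
$$\kappa(D_j,T_j')\geq p^{m_j(m_j+1)/2-\rho(m_j,r_j)}.$$
Let $\bar\ell'$ be the phase that is zero on $S''$ and is given by $(D_jT_j'D_j,T_j')$ on the $j$-th factor. By \eqref{eq:tangent} and Lemma \ref{lem:orbits}(3), this factor has $\gg|O_j|p^{-\rho(m_j,r_j)}$ stationary points. Every point of $O''$ is stationary. The two classes of symmetric matrices merge over $\FF_{p^2}$, so $|W(J)|$ depends only on the component of $J$ in $S''$. Forming $S^\circ$ with respect to $\bar\ell'$, we deduce from \eqref{eq:orbitbound} that
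\begin{equation}\label{eq:count}
|K(Q,T;C)|^2\ll\sum_{J\in Y(S^\circ)}|W(J)|^2|\ft_J(S)|.
\end{equation}

\emph{Step 3: lifting the phase.} A phase on $S$ that vanishes on $I_{12}$ is induced by a phase on $\cA$ that vanishes on $\fR+\cA_{12}$. Indeed, pull it back to $B$, extend it by zero to $B+\cA_{12}$ and then arbitrarily to $\cA$, and project onto the odd $*$-invariant part. Adding such a phase to $\ell$ changes $Q$ but not $T$.

We first use this to make $\bar\ell$ vanish on $S''$ and to make all $Q_j$ zero. Let $\bar v\in I_{11}$ be the idempotent with components $\diag(0_{r_j},I_{m_j-r_j})$. For the modified phase we have $\bar v\in S^\circ$. By Proposition \ref{pro:reduction}(2), it lifts to an idempotent $v=\diag(v_1,0)$ in $\cA^\circ\subseteq E$. The relation $\omega(v,\cA_{12})=0$ gives
$$\lambda_T(v_1\bar R)=\lambda_T(\bar Rv_1^*)=0.$$

Now let $\delta$ be the phase on $S$ that is zero on $S''$ and is given by the pairs $(0,T_j'-T_j)$. Since $v\cA v^*\subseteq E$, the formula $\ell_2(a)=\delta(vav^*)$ defines a phase on $\cA$. It vanishes on $\fR$ and induces $\delta$. Adding it to $\ell$ changes $T$ into a matrix $T'$ with
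$$\lambda_{T'}((1-v_1)b(1-v_1)^*)=\lambda_T(b)\qquad(b\in\bar R).$$
Hence $T'\mid T$. As $\bar\ell'-\bar\ell-\delta$ vanishes on $I_{12}$, a change of $Q$ completes $\ell_2$ to a phase $\ell_1$ that vanishes on $\fR$ and induces $\bar\ell'-\bar\ell$.

Let $(Q',T')$ be the pair attached to $\ell+\ell_1$. Since $p\cA\subseteq\fR$, both $p(Q'-Q)$ and $p(T'-T)$ lie in $[C]$. By Proposition \ref{pro:reduction}(2), the right-hand side of \eqref{eq:count} is $V|Y(\cA^\circ)|$. By Lemma \ref{lem:orbits}(3) and \eqref{eq:tangent}, this is $O(V\kappa(D,T'))$ for some $D$ with $DT'D^t-Q'\in[C]$.\qed

\section{The Hessian and a counting problem}\label{sec:hess}
We now bound $\kappa$ by bounding the $\beta_m$ from below. For the sake of the case $p=2$, we work over any algebraically closed field with a non-trivial non-archimedean absolute value such that $|2|=1$. Given $|c_1|\geq\dots\geq|c_n|>0$, we define $R$, $B_D$ and $\beta_m$ as before, with the valuation ring in place of $\ZZ_p$.

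\begin{lemma}\label{lem:hess}
Let $D\in R^+\cap R^\times$ and let $T$ be symmetric.
\begin{enumerate}
\item If $C=cI_n$ and $c^{-1}T$ has singular values $s_1\geq\dots\geq s_n$, then $\beta_m\geq s_k$ whenever $k\leq\lceil n/2\rceil$ and $m\leq\rho(n,k)$.
\item For $m\leq n$, $\beta_m$ is at least the $m$-th largest of the numbers $M_i=\|c_i^{-1}\Theta_iT\Theta_i\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $M_i$ is the maximum of $|c_i^{-1}xTy^t|$ over all $i$-th rows $x,y$ of elements of $R$. Hence
\begin{equation}\label{eq:mono}
M_i(PTP^t)\leq M_i(T)\qquad(P\in R).
\end{equation}
Block elimination in $C^{-1}D$, starting from the lower right corner, gives $D=P^*P$ with $P\in R^\times$. After substituting $Z\mapsto P^*ZP$ and $T\mapsto PTP^t$, we may assume that $D=I_n$. Put $Z=C^{1/2}YC^{-1/2}$ and $S=C^{-1/2}TC^{-1/2}$. The Hessian becomes $\tr(SYY')$ on the lattice of symmetric $Y$ with
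$$|y_{ij}|\leq\theta_{ij}:=\min\{|c_i/c_j|,|c_j/c_i|\}^{1/2},$$
and $M_i=\max_{j,k}|s_{jk}|\theta_{ij}\theta_{ik}$. Restricting to a sublattice can only decrease singular values.

(1) We use induction on $n$ and normalize $\|S\|=1$. If the reduction of $S$ is scalar, all $\beta_m$ equal $1$. Otherwise, we claim that there is a primitive vector $v$ with $v^tv=0$ and $|S[v]|=1$, such that $S$ and its restriction to $v^\perp$ have the same first $\lceil n/2\rceil$ singular values.

The condition $|S[v]|=1$ can be met because the reduction of $S$ is not scalar. This settles $n=2$. For $n\geq3$ the quadric $v^tv=0$ over the residue field is smooth and irreducible. For each $k$, preservation of $s_1\cdots s_k$ is an open condition on the reduction of $v$, so it suffices to meet these conditions separately. If $k\leq n-2$, diagonalize $S$ to find a direct summand of rank $k$ on which $|\det S|=s_1\cdots s_k$, and take $v$ orthogonal to it. The only other case is $n=3$, $k=2$, where we need $|\adj(S)[v]|=\|\adj(S)\|$. This fails for all $v$ only if the normalized adjugate has non-zero scalar reduction, and then $S$ would have scalar reduction too. The claim follows.

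Choose a basis with last vector $v$ in which the standard form has the matrix $G$ given by \eqref{eq:X0} with $(a,U,y,z)=(1,I_{n-2},0,0)$. On matrices $Y$ of the shape \eqref{eq:X0}, the quadratic form $\tr(SYGY)$ equals
$$2S_{13}a^2+\tr(S_{22}U^2)+2S_{32}(U+a)y+S_{33}(2az+y^ty).$$
Since $S_{33}$ is a unit, an integral shift of $y$ and $z$ turns this into
$$S_{33}(2az+y^ty)+\tr(S'U^2),\qquad S'=S_{22}-S_{23}S_{32}/S_{33}.$$
The first summand has $n$ singular values equal to $1$. The singular values of $S'$ begin with $s_2,\dots,s_{\lceil n/2\rceil}$. We conclude by induction, as $\rho(n,k)=n+\rho(n-2,k-1)$.

(2) The weights satisfy $\theta_{ii}=1$ and $\theta_{ij}\theta_{ik}\leq\theta_{jk}$, and both $\beta_m$ and $M_i$ depend continuously on them. Multiply each $\theta_{ij}$ with $i\neq j$ by $\exp(-\epsilon u_{ij})$, for generic $u_{ij}=u_{ji}\in(1,2)$. We may then assume that $\theta_{ij}\theta_{ik}<\theta_{jk}$ unless $i\in\{j,k\}$, and that each non-zero $M_i$ is attained by a unique $\{j,k\}$. We call it the \emph{pair of $i$}, allowing $j=k$. It satisfies
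\begin{equation}\label{eq:pair}
M_j\geq|s_{jk}|\theta_{jk}\geq M_i,
\end{equation}
and the second inequality is strict unless $i\in\{j,k\}$. In particular, discarding the indices with $M_i$ below a given threshold leaves the other $M_i$ unchanged. So it suffices to prove the following: if all $M_i\geq1$, the Gram matrix has a submatrix of size $n$ with integral inverse.

We use the basis $Y_{ij}$, where $Y_{ij}$ is a multiple of $E_{ij}+E_{ji}$ of norm $\theta_{ij}$ and the $E_{ij}$ are the matrix units. Choose $i$ with $M_i$ minimal, and scale so that $M_i=1$. Let $a,b\neq i$. Then $Y_{ii}$ is orthogonal to $Y_{ab}$. The pairing of $Y_{ij}$ with $Y_{ab}$ is at most $\max_{l\neq i}\theta_{il}|s_{il}|\leq1$ in absolute value, and it is less than $1$ if $i$ is not in its own pair. We argue by induction on $n$.

\emph{Case 1}: $i$ is not in the pair of any other index. Take a submatrix for the other $n-1$ indices. If $\{j,k\}$ is the pair of $i$, add the row $Y_{ij}$ and the column $Y_{ik}$, where we take $j=i$ if $i\in\{j,k\}$. The new diagonal entry is a unit, by the uniqueness of the pair. The rest of the new row has absolute value less than $1$, and the new column is integral. So the inverse remains integral.

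\emph{Case 2}: $i$ is in the pair of some $k\neq i$. By \eqref{eq:pair} and minimality, $M_k=1$ and $\{i,k\}$ is the pair of both $i$ and $k$. By uniqueness, neither is in the pair of a third index. Take a submatrix for the other $n-2$ indices, and add the rows $Y_{ii},Y_{ik}$ and the columns $Y_{ik},Y_{kk}$. These are orthogonal to the previous ones, and they form an integral triangular block with units on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit} for odd $p$]
Suppose that $T'\mid T$. The right-hand sides of (1) and (2) for $T'$ are at most those for $T$, by the divisibility of elementary divisors and by \eqref{eq:mono}. The hypothesis of (3) passes from $T$ to $T'$, because $P$ is block upper triangular modulo $p$. By Theorem \ref{thm:main} it therefore suffices to bound $\kappa(D,T)$. Parts (1) and (2) follow from \eqref{eq:kappa} and Lemma \ref{lem:hess} over $\overline{\QQ}_p$.

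For (3), view $Z\mapsto ZTD^t+DTZ^t\bmod[C]$ as an endomorphism of a direct sum of free $\ZZ/q_j\ZZ$-modules. The $j$-th summand is the part $(Z_1,Z_2)$ of the $j$-th block row that starts at the diagonal. Write $\sm{T_1}{T_2}{T_2^t}{T_3}$ for the corresponding lower right corner of $T$, and $D_1$ for the $j$-th diagonal block of $D$. Modulo $p$, the kernel of the $j$-th diagonal component of the map is given by
$$Z_2=-Z_1T_2T_3^{-1},\qquad Z_1\hat TD_1+D_1\hat TZ_1=0,\qquad\hat T=T_1-T_2T_3^{-1}T_2^t.$$
Since $\hat T$ is invertible, Lemma \ref{lem:hess}(1) bounds its dimension by $n_j(n_j+1)/2-\rho(n_j,n_j)=\lfloor n_j^2/4\rfloor$. In each summand of the source and target, keep the coordinates of a maximal invertible minor. The resulting map is block triangular and invertible modulo $p$, hence bijective. So $\kappa(D,T)\leq\prod_jq_j^{\lfloor n_j^2/4\rfloor}$.
\end{proof}

\subsection{The case \texorpdfstring{$p=2$}{p=2}}
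Here we can afford to lose a bounded power of $p$, so one midpoint argument suffices.

\begin{proof}[Proof of Theorem \ref{thm:main} for $p=2$]
Give $R^+$ the Haar measure of mass $1$, and put $\phi(x)=\lambda_T(x)+\lambda_Q(x^{-1})$. Then $K(Q,T;C)/V$ is a sum of $O(1)$ integrals $\int_\Omega e(\phi)$ over cosets $\Omega=D_0+16R^+$. Square roots are now defined by the binomial series. Recall that $2^{2k-1}\binom{1/2}k\in\ZZ$ for $k\geq1$, and note that $D(D^{-1}Z)^k\in R^+$ for $Z\in R^+$.

Write a pair of points of $\Omega$ as $M\pm Z$, with $Z\in8R^+$ and $M\in\Omega+Z$. For fixed $Z$, the map $D\mapsto D\sqrt{1+(D^{-1}Z)^2}$ is the identity plus a contraction with values in $32R^+$. So it is a bijective isometry of $\Omega+Z$. After substituting it for $M$, the two points are $D(\sqrt{1+w^2}\pm w)$ with $w=D^{-1}Z$, and their inverses are $(\sqrt{1+w^2}\mp w)D^{-1}$. The difference of the phases is
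$$2\left(\lambda_T(Z)-\lambda_Q(D^{-1}ZD^{-1})\right).$$
For fixed $D\in D_0+8R^+$, the variable $Z$ runs over a coset of $16R^+$. So if $\int_\Omega e(\phi)\neq0$, there is such a $D$ for which $Q_1=Q-DTD^t$ satisfies $\lambda_{Q_1}(32R^+)\subseteq\ZZ_2$. In particular $64Q_1\in[C]$.

Now put $w=D^{-1}Z/2$ and $x=D(\sqrt{1+w^2}+w)^2=D+Z+\frac12ZD^{-1}Z+\cdots$. The map $Z\mapsto x$ is a bijective isometry from $8R^+$ to $D+8R^+\supseteq\Omega$, and
\begin{equation}\label{eq:morse}
\lambda_T(x)+\lambda_{DTD^t}(x^{-1})=\lambda_T(x+Dx^{-1}D)=2\lambda_T(D)+B_D(Z,Z).
\end{equation}
The factor $e(\lambda_{Q_1}(x^{-1}))$ is constant on cosets of $32R^+$. So $\int_\Omega e(\phi)$ is a combination of $O(1)$ integrals of $e(B_D(Z,Z))$ over such cosets. The squared modulus of each is at most the measure of $\{Z\mid B_D(Z,64R^+)\subseteq\ZZ_2\}$, which is $O(\kappa(D,T)/V)$. This proves (1) with $T'=T$.

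For (2), sum these squared moduli over the cosets of $32R^+$ in $16R^+$. The result is
$$\int_{16R^+}\int_{32R^+}e(2B_D(Z,Z'))\,dZ'\,dZ\gg\kappa(D,T)/V.$$
So one of the cosets gives an integral $\gg(\kappa(D,T)/V)^{1/2}$. Return to the variable $x$ by \eqref{eq:morse}, and detect the coset of $x^{-1}$ with the characters of $R^+/32R^+$. Each character contributes either zero or $V^{-1}K(DTD^t+Q_1,T;C)$ with $64Q_1\in[C]$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit} for $p=2$]
We transfer Lemma \ref{lem:hess} to $\QQ_2$ at the cost of a constant. Treat the ratios $c_{i+1}/c_i$ and the entries of $D$ and $c_n^{-1}T$ on or above the diagonal as indeterminates; in part (1), set the ratios equal to $1$. Let $\Lambda$ be the $\QQ$-algebra generated by them and by $1/\det D$. Let $\mathfrak a_m\subseteq\Lambda$ be the ideal generated by the minors of size $m$ of the Gram matrix of $B_D$.

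For part (2), let $f$ be a product of $m$ entries taken from the matrices $c_i^{-1}\Theta_iT\Theta_i$ with distinct $i$. For part (1), let $r\leq\lceil n/2\rceil$ and $m=\rho(n,r)$, and let $f=\Delta_1^2\cdots\Delta_{r-1}^2\Delta_r^{n+2-2r}$, where $\Delta_k$ is any minor of size $k$ of $c^{-1}T$.

By Lemma \ref{lem:hess}, $f\in\mathfrak a_m\mathcal O$ for every discrete valuation ring $\mathcal O$ between $\Lambda$ and its field of fractions. By the valuative criterion for integral closure \cite[Section 6.8]{HS06}, $f$ satisfies an equation $f^d+a_1f^{d-1}+\dots+a_d=0$ with $a_j\in\mathfrak a_m^j$. Evaluating it gives $|f|_2\ll\beta_1\cdots\beta_m$ whenever $c_n^{-1}T$ is $2$-adically integral. Both sides are homogeneous of degree $m$ in $T$, so this holds for all $T$. Since $\prod_m\max\{1,\beta_m\}=\max_{m\geq0}\beta_1\cdots\beta_m$, we conclude by \eqref{eq:kappa} and Theorem \ref{thm:main}.
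\end{proof}

\subsection{Optimality}

\begin{proposition}\label{pro:sharp}\
\begin{enumerate}
\item For suitable $Q$, the bounds of Theorem \ref{thm:explicit} are attained up to a factor $O(p^N)$ in the following cases: part (1), for a suitable integral $T$ whose first $\lceil n/2\rceil$ elementary divisors are any prescribed divisors $t_1\mid\dots\mid t_{\lceil n/2\rceil}$ of $c$; part (2), for every $C$ and $T=\diag(0,\dots,0,t)$; part (3), for every $C$ and every admissible $T$.
\item Let $n=2m$ and $T=\diag(t_1,\dots,t_m,0,\dots,0)$ with $t_1\mid\dots\mid t_m$. Suppose that $t_m=1$, or that $p$ is odd and $p^2t_m\mid c$. Then, for suitable $Q$, part (1) is attained up to a constant depending only on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Theorem \ref{thm:main}(2) it suffices to bound $g(T)$ from below. For part (1), put $t_{n+1-k}=t_{\lceil n/2\rceil}^2/t_k$ and use Lemma \ref{lem:example}. For part (2), every $Z$ with $c_i\mid tz_{in}$ for all $i$ is counted by $\kappa$. For part (3), there is $P\in R^\times$ such that $PTP^t$ is diagonal, and $g(PTP^t)=g(T)$. For diagonal $T$, take $D=T^{-1}\diag(1,-1,1,\dots)$. Then $z_{ij}$ is unconstrained whenever $c_i=c_j$ and $i+j$ is odd.

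(2) Write $T=\diag(T_0,0_m)$, and split $D$ and $D^{-1}$ into blocks of size $m$. The mean of $K(\diag(0_m,Q_0),T;cI_n)$ over $Q_0$ restricts the sum to $(D^{-1})_{22}=0$, which is equivalent to $D_{11}=0$. All these terms equal $1$, so the mean is $\gg c^{N-m(m+1)/2}$. This settles the case $t_m=1$.

In the other case, take $Q=\diag(0_m,T_0)$. The congruence $pTD\equiv pD^{-1}Q\pmod c$ forces $p\mid D_{11}$. By Lemma \ref{lem:mid} we may restrict the sum to these $D$, which number $\gg c^Np^{-m(m+1)/2}$. For them, with $M=D_{11}[D_{12}^{-t}]$,
$$(D^{-1})_{22}=-M(1-D_{22}M)^{-1}=-M[(1-D_{22}M)^{-1/2}],$$
which is equivalent to $-D_{11}$ under $\GL_m$. Averaging over $\GL_m\times\GL_m$ replaces each term by $|\psi(D_{11})|^2$, where $\psi(X)$ is the mean of $e(c^{-1}T_0[g]X)$ over $g$. By Parseval's identity, the mean of $|\psi|^2$ over the multiples of $p$ is the inverse of the size of the orbit of $T_0$ modulo $c/p$. By the Cayley transform, that size is at most a constant times the order of the image of $Z\mapsto ZT_0+T_0Z^t$ on $\Mat_m(\ZZ/(c/p)\ZZ)$. This order is $\prod_k(c/(pt_k))^{m+1-k}$. Hence $K\gg c^N\prod_k(t_k/c)^{m+1-k}$.
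\end{proof}

Finally, the maximum over $T'$ in Theorem \ref{thm:main} cannot be dropped.

\begin{proposition}\label{pro:false}
Let $p$ be odd, $n=3d$ and $C=pI_n$. Let $T=\diag(T_0,0_d)$, where $T_0$ is a direct sum of $d$ copies of $\sm0110$. Then
$$\max_Q|K(Q,T;C)|^2\gg p^{d(d-5)/2}\,Vg(T).$$
\end{proposition}

\begin{proof}
Let $G_d$ be the sum of $e(T_0X/p)$ over the invertible $X\in\cX_{2d}(\FF_p)$. The terms with $x_{11}\neq0$ cancel on summing over $x_{12}$ with the Schur complement of $x_{11}$ fixed. If $x_{11}=0$, adding multiples of the first basis vector to the last $2d-2$ shows that only $x_{13}=\dots=x_{1,2d}=0$ contributes. Hence $G_d=-p^{2d-1}G_{d-1}$, and $|G_d|=p^{d^2}$.

If the lower right block of size $d$ of $D^{-1}$ is a given invertible matrix, the sum of $e(TD/p)$ over $D$ is $p^{2d^2}G_d$. By Parseval's identity, the mean of $|K(\diag(0_{2d},Q_0),T;C)|^2$ over $Q_0$ is therefore $\gg p^{6d^2+d(d+1)/2}=Vp^{2d^2-d}$.

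On the other hand, $DT\bmod p$ has $d$ nilpotent Jordan blocks. Let their sizes be $\mu_i$, with sum $3d-m$, so that $0\leq m\leq2d$. The kernel counted by $\kappa(D,T)$ has dimension at most
$$\sum_{i\leq j}\min\{\mu_i,\mu_j\}+\frac{m^2}4\leq\frac{(d+1)(3d-m)}2+\frac{m^2}4\leq\frac{3d(d+1)}2.$$
Subtracting this from $2d^2-d$ leaves $d(d-5)/2$.
\end{proof}

\section{Application}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:appl}]
Let $C=mC_0$. By \eqref{eq:sym} we may assume that $C$ is in Smith normal form. The ratio $c_n/c_1$ depends only on $C_0$. Let $T\neq0$, and let $|T|$ be the largest usual absolute value of its entries. The greatest common divisor of the entries of $2\Theta_iT\Theta_i$ is $O_{C_0}(|T|)$. We factor the sum by \eqref{eq:mult} and apply Theorem \ref{thm:explicit}(2) at the primes dividing $c_1$. The other primes contribute $O_{C_0}(1)$. Since $|X(C)|\gg_{C_0,\epsilon}Vm^{-\epsilon}$, we get
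$$\frac{K(Q,T;C)}{|X(C)|}\ll_{C_0,\epsilon}m^{-n/2+\epsilon}\max\{|Q|,|T|\}^{n/2}.$$
By \eqref{eq:sym}, this holds whenever $(Q,T)\neq(0,0)$. The mean of $f$ over $S_C$ is
$$\sum_{Q,T}\hat f(Q,T)\frac{K(Q,T;C)}{|X(C)|},$$
and the term $(0,0)$ is the integral of $f$. The other terms satisfy $\hat f(Q,T)\ll_k\|f\|_{C^k}\max\{|Q|,|T|\}^{-k}$. They run over a lattice of rank $n(n+1)$, so the series converges for $k>n(n+3/2)$. This gives the error term.

For the last assertion, let $m=p^{2\mu}$ with $p$ odd and $\mu\geq1$, and let $Q=T=\diag(1,0,\dots,0)$. By Lemma \ref{lem:mid}, a class of $D$ modulo $p$ contributes only if its first column is $\pm(1,0,\dots,0)^t$. So we may restrict the sum to the matrices $D=\sm{x+U[y]}{y^tU}{Uy}U$ with $x$ and $U$ invertible. The phase is then $(x+x^{-1}+U[y])/m$. The classical evaluations of Kloosterman and Gauss sums modulo $p^{2\mu}$ give
$$K_n(Q,T;mI_n)=2\cos(4\pi/m)\,m^{n/2}|X(mI_{n-1})|\asymp m^{-n/2}|X(mI_n)|.$$
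Hence the rate $m^{-n/2}$ is attained by a single character of $\TT_n^2$.
\end{proof}

\end{document}
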